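\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}


\title[Local bounds for inverse block Toeplitz matrices]
{A short proof of the local approximation bounds for inverse block
Toeplitz matrices of long-memory processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Inoue and Yang, which bounds the column
sums of the difference between the finite and semi-infinite inverse block
Toeplitz matrices of a vector ARFIMA process. Up to sign, the difference is a
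Gram matrix, so it is enough to estimate its diagonal, and one trial polynomial
does this. The argument also gives a stronger bound, which for fractional noise
has the exact order in every column.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix $q\in\N$, and write $\T$ for the unit circle and $\overline{\D}$ for the
closed unit disk. Let $w:\T\to\C^{q\times q}$ be the spectral density of a
$q$-variate stationary process, whose autocovariances are
\[
\gamma(k)=\int_{-\pi}^{\pi}e^{-ik\theta}w(e^{i\theta})\frac{d\theta}{2\pi},
\quad k\in\Z.
\]
The associated finite and semi-infinite block Toeplitz matrices are
\[
T_n(w):=(\gamma(s-t))_{1\le s,t\le n}
\quad\mbox{and}\quad
T_\infty(w):=(\gamma(s-t))_{s,t\in\N}.
\]
The inverse of $T_\infty(w)$ is explicit (see \eqref{eq:B} below), and one
would like to use it in place of $T_n(w)^{-1}$.

We study the resulting error for vector ARFIMA processes with long memory.
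That is, $d\in(0,1/2)$ and
\[
w(z)=|1-z|^{-2d}g(z)g(z)^*\ \mbox{ on $\T$, for some $g$ with property (C)},
\tag{F$_d$}
\]
where (C) stands for the following:
\[
\begin{aligned}
&\mbox{$g$ is a rational $q\times q$ matrix function that is}\\
&\mbox{finite and invertible at every point of $\overline{\D}$.}
\end{aligned}
\tag{C}
\]
A superscript $s,t$ denotes the $q\times q$ block in position $(s,t)$, and
$\|\cdot\|$ is the spectral norm. For $n\in\N$ and $s,t\in\{1,\dots,n\}$, put
\[
\Delta_n^{s,t}:=\|(T_n(w)^{-1})^{s,t}-(T_\infty(w)^{-1})^{s,t}\|,
\qquad
C_{t,n}:=\sum_{s=1}^n\Delta_n^{s,t}.
\]

Our purpose is to give a simple proof of the following result of Inoue and Yang
\cite[Theorem 1.1]{IY}, in which $[x]$ is the integer part of $x$.

\begin{theorem}\label{thm:main}
Let $w$ satisfy $(\mathrm{F}_d)$ with $d\in(0,1/2)$. For each $\delta\in(0,1)$
there is a finite constant $M=M(w,\delta)$ such that, for all $n\in\N$,
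\begin{equation}\label{eq:main1}
C_{t,n}\le
\begin{cases}
Mn^{-d}t^{-d}, & 1\le t\le[\delta n],\\
Mn^{(1/2)-d}(n+1-t)^{-(1/2)-d}, & [\delta n]+1\le t\le n.
\end{cases}
\end{equation}
In addition,
\begin{equation}\label{eq:main2}
\sup_{n\in\N}\,\max_{1\le t\le n}C_{t,n}<\infty.
\end{equation}
\end{theorem}

The proof in \cite{IY}, which is the only earlier one known to us, starts from
a series for $T_n(w)^{-1}$ that Inoue \cite{I23} obtained by alternating
projections. The terms of the series are iterated sums of Fourier coefficients
of the phase function of $w$. They are estimated by means of precise
asymptotics for those coefficients from \cite{IKP}, summation by parts, and
Hilbert's inequality with its best constant. The two cases of \eqref{eq:main1}
require separate computations.

None of these tools is needed here. The blocks of
$T_\infty(w)^{-1}-T_n(w)^{-1}$ are inner products of the residuals of $n$ least
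squares problems. By the Cauchy--Schwarz inequality, $\Delta_n^{s,t}$ is
therefore at most a product of two minima, and a minimum can be bounded by
inserting a trial element. We obtain one by truncating the autoregressive
series. This gives a single bound for $\Delta_n^{s,t}$, from which both cases
of \eqref{eq:main1} follow on summing over $s$. Beyond elementary Fourier
analysis, we use only the matrix Fej\'er--Riesz theorem, which supplies the
spectral factor in the formula for $T_\infty(w)^{-1}$.

Several ingredients have antecedents. The Gram identity \eqref{eq:gram} is a
symmetric, frequency-domain form of the dual process identities in
\cite[Section 3]{I23}. There the residual is expanded in a series, whereas we
use its minimality. Bounding an error by the product of two best approximation
errors is a familiar device for Galerkin methods; see, e.g., \cite{BM}. The use
of trial polynomials to bound finite prediction errors, which corresponds to
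$s=t=1$, is classical; see \cite{GS,Ib}, and see \cite{IS} for the rate $1/n$
for singular scalar densities. The time reversal that leads to
\eqref{eq:main2} is taken from \cite[Section 8]{IY}. For the related problem of
asymptotics of individual entries of $T_n(w)^{-1}$ when $q=1$, see \cite{RS}.

With little extra work, we can improve Theorem \ref{thm:main} for $t$ near $n$
and show that no further improvement is possible in general.

\begin{theorem}\label{thm:sharp}
Let $w$ satisfy $(\mathrm{F}_d)$ with $d\in(0,1/2)$. There is a finite constant
$M'=M'(w)$ such that
\begin{equation}\label{eq:sharp}
C_{t,n}\le M'(n+1-t)^{-d}\{\min(t,n+1-t)\}^{-d},\quad 1\le t\le n.
\end{equation}
If $q=1$ and $w(z)=|1-z|^{-2d}$, then the reverse inequality also holds, with
another positive constant in place of $M'$.
\end{theorem}

In particular, for fractional noise, $C_{1,n}$ and $C_{[n/2],n}$ have the exact
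orders $n^{-d}$ and $n^{-2d}$, as the numerical results in \cite{IY} suggested.

In Section \ref{sec:2}, we state the bound for $\Delta_n^{s,t}$ (Theorem
\ref{thm:entry}) and deduce Theorem \ref{thm:main} from it. Section \ref{sec:3}
reduces this bound to a least squares problem, which is treated in Section
\ref{sec:4}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:5}, and
nothing in that section is needed for Theorem \ref{thm:main}.

\section{A bound for $\Delta_n^{s,t}$ and proof of Theorem \ref{thm:main}}
\label{sec:2}

From now on, $w$ satisfies (F$_d$) with $d\in(0,1/2)$, and $K$ denotes a finite
constant that depends only on $w$ and may change at each occurrence. We write
$s\wedge t$ for $\min(s,t)$ and $|a|$ for the Frobenius norm of a matrix $a$.
Thus $\|a\|\le|a|=|a^*|$ and $|ab|\le|a||b|$.

We first recall the form of $T_\infty(w)^{-1}$. The matrix Fej\'er--Riesz
theorem (see \cite{R,DR}) states that a matrix trigonometric polynomial that is
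positive definite on $\T$ equals $Q^*Q$ there, for some matrix polynomial $Q$
that is invertible on $\overline{\D}$. Write $g=P/\varphi$, where $P$ is a
matrix polynomial and $\varphi$ is a scalar polynomial without zeros in
$\overline{\D}$, and factor $PP^*=Q^*Q$ in this way. Then $g_\sharp:=Q/\varphi$
has property (C), and $gg^*=g_\sharp^*g_\sharp$ on $\T$. Put
\[
h_\sharp(z):=(1-z)^{-d}g_\sharp(z),\qquad
A(z):=(1-z)^{d}g_\sharp(z)^{-1}=\sum_{k=0}^\infty\alpha_kz^k .
\]
Then $w=h_\sharp^*h_\sharp$ and $A=h_\sharp^{-1}$ on $\T\setminus\{1\}$. The
entries of $h_\sharp$ lie in the Hardy class $H_2$ because $d<1/2$, and
\begin{equation}\label{eq:size}
|h_\sharp(e^{i\theta})|\le K|\theta|^{-d},\qquad
|A(e^{i\theta})|\le K|\theta|^{d},\qquad 0<|\theta|\le\pi.
\end{equation}
The $k$th Taylor coefficient of $(1-z)^d$ is $O(k^{-1-d})$, and the Taylor
coefficients $b_j$ of $g_\sharp^{-1}$ decay geometrically. Since
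$k+1\le(j+1)(k-j+1)$ for $0\le j\le k$, we get
\begin{equation}\label{eq:alpha}
|\alpha_k|\le K\sum_{j=0}^k\frac{|b_j|}{(k-j+1)^{1+d}}
\le K\sum_{j=0}^\infty\frac{(j+1)^{1+d}|b_j|}{(k+1)^{1+d}}
\le\frac{K}{(k+1)^{1+d}}.
\end{equation}

As in \cite[Remark 2.1]{I23} and \cite{IY}, where $-\alpha_k^*$ is written
$\tilde a_k$, the inverse $B:=T_\infty(w)^{-1}$ is the matrix with blocks
\begin{equation}\label{eq:B}
B^{s,t}=\sum_{\ell=1}^{s\wedge t}\alpha_{s-\ell}\alpha_{t-\ell}^*,
\quad s,t\in\N
\end{equation}
(Remark \ref{rem:inverse} below verifies this). By \eqref{eq:alpha},
\begin{equation}\label{eq:Bsum}
\sum_{s=1}^\infty|B^{s,t}|\le\Big(\sum_{k=0}^\infty|\alpha_k|\Big)^2\le K,
\quad t\in\N.
\end{equation}

Our basic estimate is the following.

\begin{theorem}\label{thm:entry}
For $1\le t\le n$, put $\rho_{t,n}:=m^{-1/2}(t\wedge m)^{-d}$, where
$m:=n+1-t$. Then
\[
\Delta_n^{s,t}\le K\rho_{s,n}\,\rho_{t,n},
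\quad n\in\N,\ \ s,t\in\{1,\dots,n\}.
\]
\end{theorem}

We prove Theorem \ref{thm:entry} in Section \ref{sec:4}. The abbreviation
$m=n+1-t$ is kept for the rest of the paper.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\rho_{s,n}\le\{s\wedge(n+1-s)\}^{-(1/2)-d}$ and $d<1/2$, we have
$\sum_{s=1}^n\rho_{s,n}\le Kn^{(1/2)-d}$. Hence Theorem \ref{thm:entry} gives
\begin{equation}\label{eq:col}
C_{t,n}\le Kn^{(1/2)-d}m^{-1/2}(t\wedge m)^{-d}.
\end{equation}
If $t\le\delta n$, then $m\ge(1-\delta)n$ and $t\wedge m\ge(1-\delta)t$. If
$t>\delta n$, then $t\wedge m\ge\delta m$. This proves both cases of
\eqref{eq:main1}.

We turn to \eqref{eq:main2}. If $t\le m$, then $m\ge n/2$, and \eqref{eq:col}
yields
\begin{equation}\label{eq:left}
C_{t,n}\le Kn^{-d}t^{-d}\le K,\quad t\le m.
\end{equation}
For $t>m$ we reverse time. The symbol $\tilde w(z):=w(\bar z)$ satisfies
(F$_d$), with $g_\sharp(\bar z)^*$ in the role of $g(z)$. The matrix
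$T_n(\tilde w)$ is $T_n(w)$ with its block rows and block columns in reverse
order, so that
\[
(T_n(w)^{-1})^{s,t}=(T_n(\tilde w)^{-1})^{n+1-s,m}.
\]
Put $\tilde B:=T_\infty(\tilde w)^{-1}$. The triangle inequality and
\eqref{eq:left}, applied to $\tilde w$ and the column $m$, give
\begin{equation}\label{eq:right}
C_{t,n}\le Kn^{-d}m^{-d}+\sum_{s=1}^n|\tilde B^{n+1-s,m}-B^{s,t}|,\quad t>m.
\end{equation}
The last sum is at most $K$, by \eqref{eq:Bsum} for $w$ and for $\tilde w$.
\end{proof}

\section{Key identity for the approximation error}\label{sec:3}

In this section, we bound $\Delta_n^{s,t}$ by a product of two least squares
errors. Let $\sigma$ be the normalized Lebesgue measure on $\T$. For square
integrable $F,G:\T\to\C^{q\times q}$, put
\[
\langle F,G\rangle:=\int F^*G\,d\sigma\in\C^{q\times q},\qquad
\|F\|_2^2:=\operatorname{tr}\langle F,F\rangle=\int|F|^2d\sigma.
\]
By the Cauchy--Schwarz inequality, $|\langle F,G\rangle|\le\|F\|_2\|G\|_2$.
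For $t\in\N$, define three functions of $z\in\T$ by
\[
x_t:=z^th_\sharp,\qquad
R_t:=\sum_{k=t}^\infty\alpha_kz^k,\qquad
p_t:=\sum_{\ell=1}^t\alpha_{t-\ell}^*z^\ell=z^t(A-R_t)^*.
\]
For all $s,t\in\N$, we have
\begin{equation}\label{eq:three}
\langle x_s,x_t\rangle=\gamma(s-t),\qquad
\langle p_s,p_t\rangle=B^{s,t},\qquad
\langle p_s,x_t\rangle=\delta_{st}I_q.
\end{equation}
The first equality holds because $w=h_\sharp^*h_\sharp$, and the second is
\eqref{eq:B}. For the third, write
$p_s^*x_t=z^{t-s}I_q-z^t(z^{-s}R_sh_\sharp)$. The last term has integral zero,
since $t\ge1$ and the entries of $z^{-s}R_sh_\sharp$ lie in $H_2$.

Let $V_n:=\{\sum_{u=1}^nx_uc_u : c_1,\dots,c_n\in\C^{q\times q}\}$ and
\[
\varepsilon_{t,n}:=\min_{v\in V_n}\|p_t-v\|_2 .
\]

\begin{lemma}\label{lem:gram}
For $n\in\N$ and $s,t\in\{1,\dots,n\}$, we have
$\Delta_n^{s,t}\le\varepsilon_{s,n}\,\varepsilon_{t,n}$.
\end{lemma}

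\begin{proof}
Put $e_t:=p_t-\sum_{u=1}^nx_u(T_n(w)^{-1})^{u,t}$. By \eqref{eq:three},
\[
\langle x_s,e_t\rangle
=\delta_{st}I_q-\sum_{u=1}^n\gamma(s-u)(T_n(w)^{-1})^{u,t}=0,
\quad 1\le s\le n.
\]
Thus $\langle v,e_t\rangle=0$ for all $v\in V_n$, and so
$\|e_t\|_2=\varepsilon_{t,n}$. Since $p_s-e_s\in V_n$, another use of
\eqref{eq:three} gives
\begin{equation}\label{eq:gram}
\langle e_s,e_t\rangle=\langle p_s,e_t\rangle=B^{s,t}-(T_n(w)^{-1})^{s,t}.
\end{equation}
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}\label{rem:inverse}
The relations \eqref{eq:three} also confirm that \eqref{eq:B} inverts
$T_\infty(w)$. Indeed, $\sum_{u\ge1}B^{u,t}z^u=Ap_t$, and hence
$\sum_{u\ge1}\gamma(s-u)B^{u,t}=\langle x_s,h_\sharp Ap_t\rangle
=\delta_{st}I_q$. It is the only inverse with absolutely summable columns: if
$y$ is an absolutely summable block column with $T_\infty(w)y=0$, then
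$\|\sum_ux_uy_u\|_2=0$, and so $y=0$.
\end{remark}

\section{Proof of Theorem \ref{thm:entry}}\label{sec:4}

By Lemma \ref{lem:gram}, it is enough to show that
$\varepsilon_{t,n}\le K\rho_{t,n}$. We have $p_t=h_\sharp Ap_t$, and we obtain
the trial element by keeping the first $m$ terms of $A$. The polynomial
$(A-R_m)p_t$ contains only the powers $z,\dots,z^n$, because $(m-1)+t=n$.
Therefore
\[
v:=h_\sharp(A-R_m)p_t\in V_n
\quad\mbox{and}\quad
p_t-v=h_\sharp R_mp_t .
\]
By \eqref{eq:alpha} and Parseval's identity,
\begin{equation}\label{eq:tail}
\sup_{\T}|R_k|\le Kk^{-d},\qquad \|R_k\|_2^2\le Kk^{-1-2d},\qquad k\in\N.
\end{equation}
From this and \eqref{eq:size}, at $z=e^{i\theta}$ with $0<|\theta|\le\pi$,
\[
|h_\sharp||p_t|\le|h_\sharp|(|A|+|R_t|)\le K(1+t^{-d}|\theta|^{-d}).
\]
Consequently,
\[
\varepsilon_{t,n}^2\le\|h_\sharp R_mp_t\|_2^2
\le K\|R_m\|_2^2
+Kt^{-2d}\int_{-\pi}^{\pi}|\theta|^{-2d}|R_m(e^{i\theta})|^2d\theta .
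\]
We use the first bound in \eqref{eq:tail} where $|\theta|\le1/m$, and the
second elsewhere. The integral is then at most
\[
Km^{-2d}\int_{|\theta|\le1/m}|\theta|^{-2d}d\theta+2\pi m^{2d}\|R_m\|_2^2
\le Km^{-1}.
\]
Hence $\varepsilon_{t,n}^2\le Km^{-1}(m^{-2d}+t^{-2d})\le K\rho_{t,n}^2$. This
proves Theorem \ref{thm:entry}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:5}

\subsection{The upper bound}

For $t\le m$, \eqref{eq:sharp} follows from \eqref{eq:left}, since $m\le n$.
Let $t>m$. It is enough to bound the sum in \eqref{eq:right} by $Km^{-2d}$.
Let $\eta(k):=\int z^{-k}w^{-1}d\sigma$. Since $w^{-1}=AA^*$, we have
$\eta(s-t)=\sum_{\ell=-\infty}^{s\wedge t}\alpha_{s-\ell}\alpha_{t-\ell}^*$.
Thus, by \eqref{eq:B} and \eqref{eq:alpha}, for every $t\in\N$,
\[
\begin{aligned}
\sum_{s=1}^\infty|\eta(s-t)-B^{s,t}|
&\le\sum_{j=0}^\infty|\alpha_{t+j}|\sum_{s=1}^\infty|\alpha_{s+j}|\\
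&\le K\sum_{j=0}^\infty(t+j+1)^{-1-d}(j+1)^{-d}\le Kt^{-2d},
\end{aligned}
\]
where the last step follows by splitting the sum at $j=t$. Replacing $w$ by
$\tilde w$ replaces $\eta(k)$ by $\eta(-k)$, and $(n+1-s)-m=t-s$. So the same
estimate gives
\[
\sum_{s=1}^n|\eta(s-t)-\tilde B^{n+1-s,m}|\le Km^{-2d}.
\]
Adding the two estimates and using $t>m$, we obtain \eqref{eq:sharp}.

\subsection{The lower bound}

Let $q=1$ and $w(z)=|1-z|^{-2d}$, and let $c$ denote positive constants that
depend only on $d$. Let $\phi_{k,1},\dots,\phi_{k,k}$ be the coefficients of
the best linear one-step predictor from $k$ observations, and let
$v_k\in(0,\gamma(0)]$ be its mean squared error. Inverting $T_{k+1}(w)$ by the
Schur complement formula gives
\[
(T_{k+1}(w)^{-1})^{s,t}-(T_k(w)^{-1})^{s,t}
=v_k^{-1}\phi_{k,k+1-s}\,\phi_{k,k+1-t},\quad 1\le s,t\le k.
\]
By Theorem \ref{thm:entry}, $\Delta_k^{s,t}\to0$ as $k\to\infty$. Therefore
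\begin{equation}\label{eq:telescope}
B^{s,t}-(T_n(w)^{-1})^{s,t}
=\sum_{k=n}^\infty v_k^{-1}\phi_{k,k+1-s}\,\phi_{k,k+1-t}.
\end{equation}
Hosking's formula \cite{H} states that
\[
\phi_{k,j}=-\binom{k}{j}
\frac{\Gamma(j-d)\,\Gamma(k+1-j-d)}{\Gamma(-d)\,\Gamma(k+1-d)},
\quad 1\le j\le k.
\]
Since $\Gamma(-d)<0$ and $\Gamma(x+a)/\Gamma(x)\sim x^a$ as $x\to\infty$, it
implies
\[
\phi_{k,k+1-s}\ge c\,(k+1-s)^{-1-d}(k/s)^d,\quad 1\le s\le k.
\]
In particular, all terms in \eqref{eq:telescope} are positive. Sum
\eqref{eq:telescope} over $s$, and keep only the $m^2$ terms with $t\le s\le n$
and $n\le k<n+m$. For these terms, $k+1-s\le k+1-t<2m$, $k/s\ge1$ and
$k/t\ge n/t$. Hence
\[
C_{t,n}\ge c\,m^2\,m^{-2-2d}(n/t)^d
=c\,m^{-d}\Big(\frac{n}{tm}\Big)^d\ge c\,m^{-d}(t\wedge m)^{-d},
\]
because $n\ge\max(t,m)$. \qed

\end{document}
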